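\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newtheorem*{question}{Question}
\newtheorem*{mainA}{Main Result A}
\newtheorem*{mainB}{Main Result B}
\newtheorem*{mainC}{Main Result C}
\newtheorem*{open}{Open Question}

\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Complex symmetric composition operators]{Complex symmetric composition operators whose symbols are not linear fractional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Gao and Zhou by finding two families of complex symmetric composition operators on the Hardy space whose symbols are not linear fractional. We prove that no such example has a symbol that is smooth on the closed disk, and that up to rotation the two families are the only ones with an unbounded convex Koenigs domain.
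\end{abstract}

\maketitle

\section{Introduction}

A conjugation on a complex Hilbert space is a conjugate-linear map $C$ such that $C^2=I$ and $\langle Cx,Cy\rangle=\langle y,x\rangle$ for all $x,y$. A bounded operator $T$ is complex symmetric if $TC=CT^*$ for some conjugation $C$. The general theory can be found in \cite{GP} and \cite{GW}.

Every analytic self-map $\varphi$ of the unit disk $D$ induces a bounded composition operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(D)$. Garcia and Hammond \cite{GH} asked for which $\varphi$ this operator is complex symmetric. They noted that constants, the maps $z\mapsto sz$ and involutive automorphisms have this property. Bourdon and Waleed Noor \cite{BN} treated all automorphisms except the elliptic ones of order three, and Narayan, Sievewright and Thompson \cite{NSTh} found further linear fractional examples. Gao and Zhou \cite{GZ} then finished the linear fractional case. The next proposition is their Main Result B.

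\begin{proposition}\label{GZ}
A nonconstant linear fractional self-map $\varphi$ of $D$ induces a complex symmetric operator on $H^2(D)$ exactly in the following cases:

(i) $\varphi$ fixes $0$ and a point of $\hat{\mathbb C}\setminus\overline D$;

(ii) $\varphi$ fixes $\infty$ and a point of $D$;

(iii) $\varphi$ is an involutive automorphism.
\end{proposition}

Their paper ends with the following problem.

\begin{question}
Can $C_\varphi$ be complex symmetric on $H^2(D)$ when $\varphi$ is not linear fractional?
\end{question}

Two later results bear on it. Narayan, Sievewright and Tjani \cite{NSTj} showed that if $C_\varphi$ is complex symmetric and $\varphi$ is not an elliptic automorphism, then $\varphi$ is linear or $\varphi(0)=0$. Waleed Noor and Severiano \cite{NS} showed that, for a symbol with an attracting fixed point in $D$ and nonzero multiplier, complex symmetry is equivalent to the powers of the Koenigs function being complete and conjugate-orthogonal. As far as we know, the question has remained open for symbols fixing the origin.

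The answer is yes. Put
$$\ell(z)=\frac12\log\frac{1+z}{1-z},\qquad \phi_t(z)=\tanh\big(t\,\ell(z)\big),\qquad \chi_t(z)=\phi_t(\sqrt z)^2 .$$
For $0<t<1$ the $\phi_t$ are the classical lens maps \cite{Sh}. Since $\phi_t$ is odd, $\chi_t$ is an analytic self-map of $D$. For instance,
$$\phi_{1/2}(z)=\frac{z}{1+\sqrt{1-z^2}},\qquad \chi_{1/2}(z)=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}.$$
Our first result is proved in the third section as Theorem \ref{A}, with explicit conjugations.

\begin{mainA}
For real $t$ with $0<|t|<1$, the maps $\phi_t$ and $\chi_t$ are not linear fractional, and $C_{\phi_t}$ and $C_{\chi_t}$ are complex symmetric on $H^2(D)$.
\end{mainA}

These symbols are H\"older continuous of order $|t|$, which can be arbitrarily close to $1$. For smooth symbols, on the other hand, Proposition \ref{GZ} remains true without the assumption that $\varphi$ is linear fractional. This is Theorem \ref{B} in the fourth section.

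\begin{mainB}
Suppose $\varphi$ is a nonconstant analytic self-map of $D$ and each derivative of $\varphi$ is bounded on $D$, as is the case when $\varphi$ is rational. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi$ is one of the linear fractional maps in Proposition \ref{GZ}.
\end{mainB}

The Koenigs functions of $\phi_t$ and $\chi_t$ map $D$ onto a strip and onto the inside of a parabola. No other unbounded convex domain can occur. This is Theorem \ref{C} in the fifth section, and it needs no smoothness assumption.

\begin{mainC}
Suppose $\varphi(a)=a\in D$, $0<|\varphi'(a)|<1$, and the Koenigs function of $\varphi$ maps $D$ conformally onto an unbounded convex domain. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi(z)=\overline c\,\phi_t(cz)$ or $\varphi(z)=\overline c\,\chi_t(cz)$, where $|c|=1$, $t$ is real and $0<|t|<1$.
\end{mainC}

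The new content of the last two results lies in the case $\varphi(0)=0$, in view of \cite{NSTj}, but our proofs cover every fixed point and do not use that paper. We do not obtain a classification for arbitrary symbols. What remains is stated at the end.

\section{Preliminary}

We write $K_w(z)=(1-\overline wz)^{-1}$ for the reproducing kernel of $H^2(D)$, so that $C_\varphi^*K_w=K_{\varphi(w)}$, and we put $\varphi_a(z)=(a-z)/(1-\overline az)$. The coefficient of $w^n$ in a power series $f$ is denoted by $[w^n]f$. Standard facts on univalent functions and on capacity are taken from \cite{Du} and \cite{Ra}.

The next proposition combines \cite[Proposition 2.1]{BN}, \cite[Propositions 2.5 and 2.7]{GH} and Koenigs' theorem (see \cite{Sh}).

\begin{proposition}\label{known}
Suppose $C_\varphi$ is complex symmetric and $\varphi$ is neither a constant nor an automorphism. Then $\varphi$ is univalent and has a fixed point $a\in D$, and $\lambda=\varphi'(a)$ satisfies $0<|\lambda|<1$. The Koenigs function $\kappa$, which solves $\kappa\circ\varphi=\lambda\kappa$, is univalent. For each $n\geqslant0$, the function $\kappa^n$ lies in $H^2(D)$ and spans $\mathrm{Ker}(C_\varphi-\lambda^n)$.
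\end{proposition}

For such a map $\varphi$ we fix the following notation. Let
$$\tilde\varphi=\varphi_a\circ\varphi\circ\varphi_a,\qquad \sigma=\kappa\circ\varphi_a,\qquad u=K_a,$$
with $\kappa$ scaled so that $\sigma'(0)=1$. Then $\sigma(0)=0$ and $\sigma\circ\tilde\varphi=\lambda\sigma$. We call $\Omega=\sigma(D)$ the Koenigs domain and write $\psi=\sigma^{-1}$. Since all powers of $\sigma$ lie in $H^2(D)$,
\begin{equation}\label{growth}
\sigma(z)=O\big((1-|z|)^{-\epsilon}\big)\quad\text{for every }\epsilon>0.
\end{equation}
Let $\nu$ be the image of $|u|^2d\theta/2\pi$ under the boundary function of $\sigma$. For a polynomial $P$ we have $\|P\|_\nu=\|u\,P(\sigma)\|$, where $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$. Hence
\begin{equation}\label{point}
|P(\sigma(z))|\leqslant 2(1-|z|^2)^{-1/2}\|P\|_\nu\qquad(z\in D).
\end{equation}

The operator $Uf=\sqrt{1-|a|^2}\,u\cdot(f\circ\varphi_a)$ is unitary. So $T=UC_\varphi U^{-1}$, which is given by $Tf=u\cdot\big((f/u)\circ\tilde\varphi\big)$, satisfies $TC=CT^*$ for some conjugation $C$. The next lemma restates the eigenvector relations used in \cite{GH} and \cite{NS} in terms of orthogonal polynomials.

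\begin{lemma}\label{gen}
There is a formal power series $F(s)=\sum d_js^j$, with all $d_j\ne0$, such that the polynomials $P_n$ defined by
\begin{equation}\label{G}
\sum_{n=0}^\infty P_n(\zeta)w^n=u(w)F\big(\zeta\sigma(w)\big)
\end{equation}
satisfy $Cz^n=u\,P_n(\sigma)$. In particular the $P_n$ are orthonormal in $L^2(\nu)$, and
\begin{equation}\label{lead}
|d_n|^{-1}=\min\{\|P\|_\nu: P\text{ is monic of degree }n\}.
\end{equation}
\end{lemma}

\begin{proof}
Near the origin, each $f\in H^2(D)$ has a unique expansion $f=\sum c_j(f)u\sigma^j$. Each $c_j(f)$ depends on finitely many Taylor coefficients, so $c_j(f)=\langle f,y_j\rangle$ for a nonzero polynomial $y_j$. From $c_j(Tf)=\lambda^jc_j(f)$ we get $T^*y_j=\overline\lambda^jy_j$. Thus $Cy_j\in\mathrm{Ker}(T-\lambda^j)$, and $Cy_j=d_ju\sigma^j$ with $d_j\neq0$ by Proposition \ref{known}.

Since $\langle f,z^n\rangle=\sum_{j\leqslant n}c_j(f)[w^n](u\sigma^j)$, we have $z^n=\sum_{j\leqslant n}\overline{[w^n](u\sigma^j)}\,y_j$. Applying $C$ gives $Cz^n=uP_n(\sigma)$ with
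$$P_n(\zeta)=\sum_{j\leqslant n}d_j\zeta^j\,[w^n](u\sigma^j).$$
This is \eqref{G}. The leading coefficient of $P_n$ is $d_n$, which gives \eqref{lead}.
\end{proof}

We also put
$$g=\frac{\sigma}{w\sigma'}=\sum_{r\geqslant0}g_rw^r,\qquad V=-\frac{wgu'}{u}=\sum_{r\geqslant0}V_rw^r,$$
so that $g_0=1$ and $V_0=0$.

\begin{lemma}\label{euler}
We have $\zeta P_n'=\sum_{j\leqslant n}A_{nj}P_j$, where $A_{nj}=jg_{n-j}+V_{n-j}$.
\end{lemma}

\begin{proof}
The right side $G$ of \eqref{G} satisfies $\zeta\,\partial_\zeta G=wg\,\partial_wG+VG$. Compare the coefficients of $w^n$.
\end{proof}

\section{Lens maps}

The function $\ell$ maps $D$ conformally onto the strip $|\im\zeta|<\pi/4$. For $w\in D$ let
$$H_w(z)=\exp\Big(\frac{4i}{\pi}\ell(z)\ell(w)\Big).$$
The following computation is known in substance. The $H_w$ are eigenvectors of composition operators with hyperbolic symbols, and Cowen and Gallardo-Guti\'errez \cite{CG} used such eigenvectors to build a unitary equivalence with Toeplitz operators. The formula also expresses the orthogonality of the polynomials on a strip studied by Kaijser \cite{Ka} and Araaya \cite{Ar}. Our point is that $H_w(z)$ depends only on the product $\ell(z)\ell(w)$.

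\begin{lemma}\label{ip}
For $w,w'\in D$ we have $H_w\in H^2(D)$ and
$$\langle H_w,H_{w'}\rangle=\frac{1+w\overline{w'}}{1-w\overline{w'}}.$$
\end{lemma}

\begin{proof}
Write $H_w(z)=\big(\frac{1+z}{1-z}\big)^s$ with $s=2i\ell(w)/\pi$. Then $|\re s|<1/2$, so $H_w\in H^2(D)$. Define $s'$ from $w'$ in the same way. On each half of the unit circle $\frac{1+z}{1-z}=\pm iy$ with $y>0$, and $d\theta/2\pi$ becomes $dy/\pi(1+y^2)$. Therefore
\begin{align*}
\langle H_w,H_{w'}\rangle&=\frac2\pi\cos\frac{\pi(s-\overline{s'})}2\int_0^\infty\frac{y^{s+\overline{s'}}}{1+y^2}\,dy\\
&=\frac{\cos\big(\pi(s-\overline{s'})/2\big)}{\cos\big(\pi(s+\overline{s'})/2\big)}
=\frac{\cosh\big(\ell(w)+\overline{\ell(w')}\big)}{\cosh\big(\ell(w)-\overline{\ell(w')}\big)}.
\end{align*}
The addition formula and $\tanh\ell(w)=w$ finish the proof.
\end{proof}

\begin{theorem}\label{A}
There is a conjugation $J$ on $H^2(D)$ such that
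$$JK_w=1+\frac{H_w-1}{\sqrt2}\qquad(w\in D).$$
For real $t$ with $0<|t|<1$ we have $C_{\phi_t}J=JC_{\phi_t}^*$, and $C_{\chi_t}$ is also complex symmetric. Neither $\phi_t$ nor $\chi_t$ is linear fractional.
\end{theorem}

\begin{proof}
Let $G_w=1+(H_w-1)/\sqrt2$. Since $H_w(0)=1$, the function $H_w-1$ is orthogonal to the constants. So Lemma \ref{ip} gives
$$\langle G_w,G_{w'}\rangle=1+\frac12\Big(\frac{1+w\overline{w'}}{1-w\overline{w'}}-1\Big)=\frac1{1-w\overline{w'}}=\langle K_{w'},K_w\rangle.$$
Hence $K_w\mapsto G_w$ extends to a conjugate-linear isometry $J$ of $H^2(D)$. The symmetry $G_w(z)=G_z(w)$ says that $\langle Jf,h\rangle=\langle Jh,f\rangle$ when $f$ and $h$ are kernels, and so for all $f$ and $h$. Then $\langle J^2f,h\rangle=\langle Jh,Jf\rangle=\langle f,h\rangle$, and $J$ is a conjugation.

As $\ell\circ\phi_t=t\ell$, we have $G_w\circ\phi_t=G_{\phi_t(w)}$. This means $C_{\phi_t}JK_w=JC_{\phi_t}^*K_w$ for all $w$, so $C_{\phi_t}J=JC_{\phi_t}^*$.

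Because $\phi_t$ is odd and $G_{-w}(z)=G_w(-z)$, both $C_{\phi_t}$ and $J$ commute with $f(z)\mapsto f(-z)$. So the subspace of even functions reduces both, and the restriction of $C_{\phi_t}$ to it is complex symmetric. The unitary map $f(z)\mapsto f(z^2)$ from $H^2(D)$ onto this subspace carries $C_{\chi_t}$ to that restriction.

Finally, the Koenigs functions of $\phi_t$ and $\chi_t$ are $\ell(z)$ and $\ell(\sqrt z)^2$, with multipliers $t$ and $t^2$. A linear fractional symbol would have a linear fractional Koenigs function.
\end{proof}

\section{Smooth symbols}

In this section we prove Main Result B. Throughout, $\varphi$ is as in Proposition \ref{known} and each derivative of $\varphi$ is bounded. The aim is to show that $\sigma$ is linear fractional. A sequence is called \emph{negligible} if it is $O(n^{-N})$ for every $N$.

\begin{claim}\label{c1}
The function $\sigma$ extends to a $C^\infty$ function on $\overline D$.
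\end{claim}

\begin{proof}
Let $\tilde\varphi_n$ be the $n$-th iterate of $\tilde\varphi$. Since $\sigma=\lambda^{-n}\sigma\circ\tilde\varphi_n$, it suffices to find $n$ with $\tilde\varphi_n(\overline D)\subset D$. Suppose instead that for each $n$ there is $z_n\in\partial D$ with $|\tilde\varphi_n(z_n)|=1$. Let $L>1$ be a Lipschitz constant for $\tilde\varphi$ and put $z_n'=(1-L^{-n}/2)z_n$. Then $|\tilde\varphi_n(z'_n)|\geqslant1/2$. By univalence, $|\sigma|\geqslant c>0$ on $1/2\leqslant|z|<1$. So $|\sigma(z_n')|\geqslant c|\lambda|^{-n}$, which contradicts \eqref{growth}.
\end{proof}

Let $\Omega_\infty$ be the component of $\hat{\mathbb C}\setminus\overline\Omega$ that contains $\infty$. Let $\Phi$ map it conformally onto the exterior of $\overline D$ with $\Phi(\infty)=\infty$. Then $|\Phi(\zeta)/\zeta|\to1/\rho$ at infinity, where $\rho$ is the capacity of $\overline\Omega$.

\begin{claim}\label{c2}
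After $\Phi$ is multiplied by a unimodular constant, there is $\tau\ne0$ such that
\begin{equation}\label{dual}
\Phi^{-1}(1/w)=\tau/\sigma(w)\qquad(w\in D).
\end{equation}
Moreover, $\sigma$ is injective on $\overline D$ and $\sigma'$ has no zero there.
\end{claim}

\begin{proof}
Let $\|\cdot\|_\infty$ be the supremum norm on $\overline\Omega$ and let $P$ be a polynomial of degree $n\geqslant1$. Since $\overline\Omega$ is connected, Pommerenke's inequality \cite{Po} gives $\|P'\|_\infty\leqslant en^2\|P\|_\infty/2\rho$. As $\sigma$ is Lipschitz, $|P\circ\sigma|$ is at least $\|P\|_\infty/2$ somewhere on the circle $|z|=1-cn^{-2}$, for a small fixed $c>0$. So \eqref{point} gives
$$\|P\|_\nu\lesssim\|P\|_\infty\lesssim n\|P\|_\nu.$$
The Chebyshev constant of $\overline\Omega$ equals $\rho$, so \eqref{lead} shows that $F$ has radius of convergence $\rho$. The Bernstein--Walsh inequality gives $|P_n|\lesssim n|\Phi|^n$ on $\Omega_\infty$.

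Let $\tau$ be a singular point of $F$ with $|\tau|=\rho$. Take $|\zeta|$ large and put $r=1/|\Phi(\zeta)|$. The left side of \eqref{G} converges for $|w|<r$. So $F$ continues analytically from the origin to $\zeta\sigma(rD)$, which is convex since $r$ is small. This set therefore cannot contain $\tau$, that is,
$$|\Phi(\zeta)\psi(\tau/\zeta)|\geqslant1.$$
The function inside the modulus is analytic at $\infty$ and has modulus $1$ there. By the minimum principle it is constant, and \eqref{dual} follows by analytic continuation.

Thus $\Omega_\infty=\tau/\Omega$. Since $\partial\Omega_\infty\subset\partial\Omega$ and $\zeta\mapsto\tau/\zeta$ is an involution, the two boundaries coincide. Let $z_0\in\partial D$. Koebe's bound $|\sigma'(z)|\geqslant(1-|z|)/8$ shows that $\sigma(z)-\sigma(z_0)\sim c(z-z_0)^j$ with $c\neq0$ and $j\in\{1,2\}$. The image of $\{z\in D:|z-z_0|<\delta\}$ has area asymptotic to $\frac j2\pi|c|^2\delta^{2j}$, and lies within distance $(|c|+o(1))\delta^j$ of $\sigma(z_0)$. So $\Omega$ has lower area density at least $1/2$ at each boundary point. The density is $1$ if $j=2$ or if the point has two preimages. But $\Omega_\infty=\tau/\Omega$ is disjoint from $\Omega$ and also has lower density at least $1/2$ at each of these points. Hence neither possibility occurs.
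\end{proof}

We next compare $P_n$ with generalized Faber polynomials, following Szeg\H{o} \cite[Chapter XVI]{Sz}. By Claim \ref{c2}, $\partial\Omega$ is a smooth Jordan curve on which $\nu$ has a smooth positive density. Choose $h$ analytic on $\Omega_\infty$, smooth and zero-free on its closure, such that $\Phi$ carries $|h|^2d\nu$ to $d\theta/2\pi$. Then
$$\xi_n=h\Phi^n\qquad(n\in\mathbb Z)$$
is an orthonormal basis of $L^2(\nu)$. For $n\geqslant 0$ let $Q_n$ be the polynomial part of $\xi_n$ at infinity. Then
\begin{equation}\label{faber}
Q_n-\xi_n\in\overline{\mathrm{span}}\{\xi_j:j<0\}.
\end{equation}
Substituting $t=\tau/\sigma(w)$ in $Q_n(\zeta)=\frac1{2\pi i}\oint\xi_n(t)(t-\zeta)^{-1}dt$, taken over a large contour, we obtain
\begin{equation}\label{Q}
Q_n(\zeta)=[w^n]\frac{v(w)}{1-\zeta\sigma(w)/\tau},\qquad\text{where } v=\frac{h(\tau/\sigma)}{g}.
\end{equation}
Let $\gamma_n=d_n\tau^n/v(0)$ be the ratio of the leading coefficients of $P_n$ and $Q_n$, and let $\varepsilon_n=1-|\gamma_n|^2$. Put $q=\sigma/w$ and
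$$X_j(n)=[w^j](uq^n),\qquad Y_j(n)=[w^j](vq^n)/v(0).$$
These are polynomials in $n$, and \eqref{G} and \eqref{Q} read
\begin{equation}\label{PQ}
P_n=v(0)\sum_{j\leqslant n}\gamma_jX_{n-j}(j)(\zeta/\tau)^j,\qquad Q_n=v(0)\sum_{j\leqslant n}Y_{n-j}(j)(\zeta/\tau)^j.
\end{equation}

\begin{claim}\label{c3}
We have $\varepsilon_n=\|P_n-\gamma_n\xi_n\|_\nu^2$, and this sequence is negligible. For each fixed $j\geqslant0$,
\begin{equation}\label{XY}
\gamma_nX_j(n)-\gamma_{n+j}Y_j(n)\quad\text{is negligible.}
\end{equation}
\end{claim}

\begin{proof}
For $\zeta=\tau/\sigma(w_0)$, formula \eqref{Q} shows that $Q_n(\zeta)-\xi_n(\zeta)$ is the coefficient of $w^n$ in
$$\frac{v(w)\sigma(w_0)}{\sigma(w_0)-\sigma(w)}-\frac{v(w_0)g(w_0)w_0}{w_0-w}.$$
The poles at $w=w_0$ cancel. By Claim \ref{c2}, the divided difference of $\sigma$ is smooth and zero-free on $\overline D\times\overline D$, so the displayed function is smooth there. Hence $\|Q_n-\xi_n\|_\nu$ is negligible.

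We can write $P_n=\gamma_n\xi_n+\sum_{i<n}c_{ni}\xi_i$, and then $\sum_i|c_{ni}|^2=\varepsilon_n$. On the other hand, $\langle Q_n,P_n\rangle_\nu=1/\gamma_n$, so
$$1\leqslant|\gamma_n|^{-2}\leqslant\|Q_n\|_\nu^2=1+\|Q_n-\xi_n\|_\nu^2.$$
Thus $\varepsilon_n$ is negligible. Taking polynomial parts gives $P_n=\gamma_nQ_n+\sum_{0\leqslant i<n}c_{ni}Q_i$. Replace $n$ by $n+j$ and compare the coefficients of $(\zeta/\tau)^n$ using \eqref{PQ}. The expression in \eqref{XY} is then seen to equal $\sum_{i=0}^{j-1}c_{n+j,n+i}Y_i(n)$, which is negligible.
\end{proof}

If $q\equiv1$ then $\sigma(w)=w$ and there is nothing to prove. So in the next two claims we assume that
$$q=1+q_kw^k+\cdots,\qquad q_k\ne0.$$
Then $g_r=0$ for $0<r<k$, and $g_k=-kq_k\neq0$.

\begin{claim}\label{c4}
There are numbers $e_n$ with $|e_n|=|\gamma_n|$ such that the linear map $E$ defined on polynomials by $E\zeta^n=e_n\zeta^n$ is a contraction for $\|\cdot\|_\nu$.
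\end{claim}

\begin{proof}
Write $X_k(n)=q_k(n+s)$ and $Y_k(n)=q_k(n+s')$, where $s=\overline a^k/q_k$. By Claim \ref{c3}, the polynomial $|X_k(n)|^2-|Y_k(n)|^2$ is negligible, hence zero. So $s'=s$ or $s'=\overline s$, and
\begin{equation}\label{ratio}
\frac{\gamma_{n+k}}{\gamma_n}-\frac{n+s}{n+s'}\quad\text{is negligible.}
\end{equation}

Suppose $s'\ne s$. Then $s$ is not real, and in particular $a\neq0$. If $k\geqslant2$, then $X_1=\overline a$ and $Y_1$ are constants. By \eqref{XY}, $\gamma_{n+1}/\gamma_n$ is constant up to a negligible error, and so is $\gamma_{n+k}/\gamma_n$. This contradicts \eqref{ratio}. If $k=1$, then \eqref{ratio} and the case $j=2$ of \eqref{XY} give the polynomial identity
$$X_2(n)(n+\overline s)(n+\overline s+1)=Y_2(n)(n+s)(n+s+1).$$
As $X_2$ has leading term $q_1^2n^2/2$, we get $X_2(n)=q_1^2(n+s)(n+s+1)/2$. But $X_2(0)=\overline a^2=q_1^2s^2$, so $s\in\{0,1\}$, again a contradiction.

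Hence $s'=s$ and $\gamma_{n+k}-\gamma_n$ is negligible. So there is a unimodular sequence $\omega_n$ of period $k$ such that $\gamma_n-\omega_n$ is negligible. On each residue class modulo $k$, the sequence $\omega_nX_j(n)-\omega_{n+j}Y_j(n)$ is a polynomial in $n$, and it is negligible by \eqref{XY}. It therefore vanishes for all $n,j\geqslant0$. With $e_n=\gamma_n/\omega_n$, formula \eqref{PQ} now gives $P_n=\omega_nEQ_n$ for every $n$. By \eqref{faber}, every finite sum satisfies
$$\Big\|E\sum c_nQ_n\Big\|_\nu^2=\sum|c_n|^2\leqslant\Big\|\sum c_nQ_n\Big\|_\nu^2 .\qedhere$$
\end{proof}

\begin{claim}\label{c5}
We have $\varepsilon_n=0$ for all large $n$.
\end{claim}

\begin{proof}
Write $EP_n=\sum_{j\leqslant n}E_{nj}P_j$, so that $E_{nn}=e_n$. For $j<i$, the compression of $E$ to the span of $P_j$ and $P_i$ is a triangular contraction $S$. The inequality $\det(I-S^*S)\geqslant0$ says that
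\begin{equation}\label{pick}
|E_{ij}|^2\leqslant\varepsilon_i\varepsilon_j.
\end{equation}
Since $E$ commutes with $\zeta\,d/d\zeta$, the matrix $(E_{nj})$ commutes with the matrix $(A_{nj})$ of Lemma \ref{euler}. The $(n+k,n)$ entry of the commutator gives
$$(ng_k+V_k)(e_{n+k}-e_n)=kE_{n+k,n}+\sum_{n<j<n+k}\big(V_{n+k-j}E_{jn}-V_{j-n}E_{n+k,j}\big).$$
Let $\delta_n=\sup_{j\geqslant n}\varepsilon_j$. By \eqref{pick} there is a constant $c$ such that $|\varepsilon_{n+k}-\varepsilon_n|\leqslant c\delta_n/n$ for large $n$. Thus $\varepsilon_j\leqslant\delta_{n+k}+c\delta_n/n$ for all $j\geqslant n$, and so
$$\delta_{n+k}\geqslant(1-c/n)\,\delta_n$$
for large $n$. If $\delta_n$ were positive for some large $n$, then $\delta_{n+jk}$ would be bounded below by a negative power of $j$. This is impossible because $\delta_n$ is negligible.
\end{proof}

\begin{theorem}\label{B}
Let $\varphi$ be a nonconstant analytic self-map of $D$, each of whose derivatives is bounded. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi$ is one of the linear fractional maps in Proposition \ref{GZ}.
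\end{theorem}

\begin{proof}
By Proposition \ref{GZ}, it is enough to show that complex symmetry forces $\varphi$ to be linear fractional. We may assume that $\varphi$ is not an automorphism and that $q\not\equiv1$. Claims \ref{c3} and \ref{c5} give $P_n=\gamma_nh\Phi^n$ for all large $n$. So $\Phi$ is rational. For a fixed large $n$, the function $P_n\Phi^j$ is a polynomial for every $j\geqslant0$, so $\Phi$ has no finite pole. Thus $\Phi$ is a polynomial of degree one. By \eqref{dual}, $\sigma$ is linear fractional, and so are $\tilde\varphi=\psi\circ(\lambda\sigma)$ and $\varphi$.
\end{proof}

\section{Unbounded convex Koenigs domains}

In this section we prove Main Result C. Throughout, $\varphi$ is as in Proposition \ref{known} and $\Omega$ is unbounded and convex. Conjugating $\varphi$ by a rotation preserves complex symmetry and rotates $\Omega$, and we do so freely.

\begin{claim}\label{d1}
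The function $F$ is entire, and
\begin{equation}\label{ker}
(CK_w)(z)=u(z)u(w)F\big(\sigma(z)\sigma(w)\big)\qquad(z,w\in D).
\end{equation}
If $a\ne0$, then $\psi$ extends to an entire function.
\end{claim}

\begin{proof}
Let $\rho_r$ be the capacity of $\sigma(r\overline D)$. It is at least a quarter of the diameter, so $\rho_r\to\infty$ as $r\to1$. By \eqref{point} and \eqref{lead}, $|d_n|\leqslant2(1-r^2)^{-1/2}\rho_r^{-n}$. Hence $F$ is entire. Since $CK_w=\sum w^nCz^n$, formula \eqref{ker} follows from Lemma \ref{gen}.

Also $C1=d_0K_a$, so $CK_a$ is a nonzero constant. Taking $w=a$ in \eqref{ker} gives $1-\overline a\psi(x)=cF(\sigma(a)x)$ on $\Omega$ for a constant $c$. This proves the last assertion.
\end{proof}

Since $\sigma$ lies in every $H^p$ with $p<\infty$, Littlewood's subordination theorem shows that $\Omega$ contains no sector. So the recession cone of $\Omega$ is a line or a ray. In the first case $\Omega$ is a strip.

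\subsection{Strips}

\begin{claim}\label{d2}
If $\Omega$ is a strip, then $a=0$ and, after a rotation, $\sigma=\ell$.
\end{claim}

\begin{proof}
A conformal map of a strip onto $D$ has the form $\alpha(\tanh(c_1x+c_2))$ with $\alpha$ an automorphism of $D$, and such a function has poles. So $a=0$ and $u=1$ by Claim \ref{d1}. Rotate so that $\Omega=\{-b_1<\im\zeta<b_2\}$ with $0<b_1\leqslant b_2$, and let $b=b_1+b_2$. It suffices to prove that $b_1=b_2$.

Put $\Lambda=(1-|\psi|^2)^{-1/2}$. By \eqref{ker}, for $x,y\in\Omega$,
\begin{equation}\label{strip}
|F(xy)|\leqslant\Lambda(x)\Lambda(y),\qquad\int|F(x\zeta)|^2d\nu(\zeta)=\Lambda(x)^2.
\end{equation}
The explicit form of $\psi$ shows that $\Lambda(t)\lesssim e^{\pi|t|/2b}$ for real $t$, and that $\nu$ has density $O(e^{-\pi|\re\zeta|/b})$ on the two boundary lines.

Suppose $b_1<b_2$, and fix $\vartheta$ with $b_1/b_2<\vartheta<1$. Let $x=-iy$ with $b_1/2\leqslant y<b_1$, let $\zeta\in\partial\Omega$, and put $t=\re\zeta$. If $|t|$ is large, then
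$$x\zeta=x'\cdot(-\vartheta t),\qquad x'=\frac{iy}{\vartheta}\cdot\frac\zeta t,$$
and $x'$ lies in a fixed compact subset of $\Omega$. So the first part of \eqref{strip} gives $|F(x\zeta)|\lesssim e^{\vartheta\pi|t|/2b}$, uniformly in $y$. For bounded $t$ the same estimate holds because $F$ is entire. Hence the integral in \eqref{strip} stays bounded as $y\to b_1$, whereas $\Lambda(x)\to\infty$. This is a contradiction.
\end{proof}

\subsection{Domains with a single direction at infinity}

Now suppose the recession cone is a ray, which we take to be $[0,\infty)$. Then for every $\epsilon>0$ there is $c_\epsilon$ such that
\begin{equation}\label{thin}
|\im\zeta|\leqslant\epsilon|\zeta|+c_\epsilon\quad\text{and}\quad|\zeta|\leqslant2\re\zeta+c_1\qquad(\zeta\in\overline\Omega).
\end{equation}

\begin{claim}\label{d3}
We have $g_1\ne0$, and there is $z_0\in\partial D$ such that, as $w\to z_0$ radially,
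\begin{equation}\label{radial}
g(w)\to0,\qquad|g'(w)|\to\infty,\qquad\frac{(w-z_0)g'(w)}{g(w)}\to1.
\end{equation}
\end{claim}

\begin{proof}
By convexity there is a probability measure $\mu$ on $\partial D$ with
$$\sigma'(w)=\exp\Big(-2\int\log(1-\overline\eta w)\,d\mu(\eta)\Big).$$
If every atom of $\mu$ had mass less than $1/2$, then $\sigma'(w)=O((1-|w|)^{-\alpha})$ for some $\alpha<1$, and $\sigma$ would be bounded. An atom of mass greater than $1/2$ would contradict \eqref{growth} and Cauchy's estimate. So $\mu\{z_0\}=1/2$ for some $z_0$. Now $g_1=-\int\overline\eta\,d\mu$ vanishes only if the remaining mass is at $-z_0$, and then $\Omega$ is a strip. Hence $g_1\neq0$.

By dominated convergence, $(z_0-w)\sigma''/\sigma'\to1$ radially. Put $S(x)=\sigma((1-e^{-x})z_0)$. Then $S''/S'\to0$ as $x\to\infty$, so $S(x)-S(x-L)\sim LS'(x)$ for every $L>0$. Since $|S|$ is increasing, it follows that $S'/S\to0$. In other words $(z_0-w)\sigma'/\sigma\to0$, so $|g/(w-z_0)|\to\infty$. The identity $g'/g=\sigma'/\sigma-1/w-\sigma''/\sigma'$ gives the third limit in \eqref{radial}, and the other two follow.
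\end{proof}

The next claim comes from a scaling limit of the matrix of multiplication by $\zeta$. By a \emph{real trinomial} we mean a function $x_0w^{-1}+x_1+\overline{x_0}w$ with $x_1$ real.

\begin{claim}\label{d4}
There are real trinomials $f$ and $\dot f$, with $f\not\equiv0$ and $f\geqslant0$ on $\partial D$, such that
\begin{equation}\label{ode}
wg'\dot f=f+wgf'\qquad(0<|w|<1).
\end{equation}
\end{claim}

\begin{proof}
Write $\zeta P_n=\sum_{j\leqslant n+1}M_{nj}P_j$ and put $m_i(n)=M_{n,n+1-i}$. The commutator of $\zeta\,d/d\zeta$ with multiplication by $\zeta$ is multiplication by $\zeta$. So $MA-AM=M$, with $A$ as in Lemma \ref{euler}. For $1\leqslant i\leqslant n$, the $(n,n+1-i)$ entry of this relation is
\begin{multline}\label{rec}
\sum_{r=1}^i\big((n-r)g_r+V_r\big)\big(m_{i-r}(n)-m_{i-r}(n-r)\big)\\
=m_i(n)+\sum_{r=0}^i(i-r-1)g_r\,m_{i-r}(n).
\end{multline}

Let $N_n=\int(1+|\zeta|)|P_n|^2d\nu$ and $R_n=\max_{j\leqslant n}N_j$. Since $M_{nj}=\int\zeta P_n\overline{P_j}\,d\nu$, the Cauchy--Schwarz inequality and \eqref{thin} give
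\begin{gather}
|M_{nj}|\leqslant\sqrt{N_nN_j},\qquad N_n\lesssim1+|m_1(n)|,\label{size}\\
|M_{nj}-\overline{M_{jn}}|\leqslant2\epsilon\sqrt{N_nN_j}+2c_\epsilon.\label{sym}
\end{gather}
The sequence $m_0(n)=d_n/d_{n+1}$ is unbounded because $F$ is entire. So $R_n\to\infty$.

By \eqref{size}, $|m_i(n)|\leqslant R_n$ for $i\geqslant1$, and $|m_0(n-1)|\leqslant R_n$. The case $i=1$ of \eqref{rec} is
$$(ng_1+V_1)\,m_0(n)=\big((n-1)g_1+V_1\big)\,m_0(n-1)+m_1(n),$$
so $m_0(n)=O(R_n)$ as well. Since $g_1\ne0$, we can solve \eqref{rec} with index $i+1$ for its term $r=1$. Induction on $i$ then gives
\begin{equation}\label{lip}
m_i(n)-m_i(n-1)=O(R_n/n)\qquad\text{for each fixed }i.
\end{equation}

Let $n\to\infty$ through indices with $N_n=R_n$. For each $i$, consider the piecewise linear function on $[1/2,1]$ whose value at $j/n$ is $m_i(j)/R_n$. By \eqref{lip}, these functions are bounded and Lipschitz, uniformly in $n$. Along a subsequence they converge uniformly, for every $i$, to a Lipschitz function $x_i(t)$, and their derivatives converge weak$^*$ in $L^\infty$. By \eqref{size}, $x_1(1)\ne0$. Since $M_{nj}=0$ for $j>n+1$, inequality \eqref{sym} shows that $x_i=0$ for $i\geqslant3$, that $x_2=\overline{x_0}$, and that $x_1$ is real. So
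$$f_t(w)=\sum_{i\geqslant0}x_i(t)w^{i-1}$$
is a real trinomial.

For $|c|=1$ and $P=\sum_{l=0}^{L-1}c^lP_{j-l}$, inequality \eqref{thin} gives $\re\langle\zeta P,P\rangle_\nu\geqslant-c_1L/2$. Dividing by $R_n$ and letting $j/n\to t$, we get $Lx_1+2(L-1)\re(cx_0)\geqslant0$. As $L$ and $c$ are arbitrary, $f_t\geqslant0$ on $\partial D$.

Finally, take \eqref{rec} at $j$ in place of $n$, divide by $R_n$ and pass to the weak$^*$ limit. For almost every $t$ and all $i\geqslant1$,
$$\sum_{r=1}^irg_r\,t\,x_{i-r}'(t)=x_i(t)+\sum_{r=0}^i(i-r-1)g_r\,x_{i-r}(t).$$
This also holds trivially for $i=0$. Fix such a $t$ with $x_1(t)\neq0$, multiply by $w^{i-1}$ and sum over $i$. We obtain \eqref{ode} with $f=f_t$ and $\dot f=t\,\partial_tf_t$.
\end{proof}

\begin{claim}\label{d5}
We have $a=0$ and $\sigma(w)=z_0\,\ell(\sqrt{\overline{z_0}w})^2$.
\end{claim}

\begin{proof}
Let $w\to z_0$ radially in \eqref{ode} and use \eqref{radial}. The right side is bounded and $|g'|\to\infty$, so $\dot f(z_0)=0$. Then the left side is $O(|g|)$ and tends to $0$, so $f(z_0)=0$. As $f\geqslant0$ on $\partial D$, this zero is double, and $f=c(w-z_0)^2/w$ with $c\ne0$. Consequently
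$$\frac{\dot f}{f}=\frac1{wg'}+\frac g{g'}\cdot\frac{f'}f\longrightarrow2.$$
Since $w\dot f$ is a polynomial of degree at most two, $\dot f=2f$. So \eqref{ode} becomes
$$2wg'+\frac{z_0+w}{z_0-w}\,g=1.$$
This equation determines the Taylor coefficients of $g$ recursively. Direct substitution shows that its solution is $g=(1-x)\ell(\sqrt x)/\sqrt x$ with $x=\overline{z_0}w$. Integrating $\sigma'/\sigma=1/(wg)$ gives the formula for $\sigma$. Then $\psi(\zeta)=z_0\tanh^2\sqrt{\overline{z_0}\zeta}$ has poles, so $a=0$ by Claim \ref{d1}.
\end{proof}

\begin{theorem}\label{C}
Suppose $\varphi(a)=a\in D$, $0<|\varphi'(a)|<1$, and the Koenigs function of $\varphi$ maps $D$ conformally onto an unbounded convex domain. Then $C_\varphi$ is complex symmetric on $H^2(D)$ if and only if $\varphi$ is conjugate by a rotation to $\phi_t$ or $\chi_t$ for some real $t$ with $0<|t|<1$.
\end{theorem}

\begin{proof}
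Sufficiency is Theorem \ref{A}. Conversely, let $C_\varphi$ be complex symmetric. By Claims \ref{d2} and \ref{d5}, $a=0$ and, after a rotation, $\sigma$ is $\ell(w)$ or $\ell(\sqrt w)^2$. The inclusion $\lambda\Omega\subset\Omega$ forces $\lambda$ to be real in the first case and positive in the second. So $\tilde\varphi=\psi\circ(\lambda\sigma)$ equals $\phi_\lambda$ or $\chi_{\sqrt\lambda}$. Since $\varphi(z)=-\tilde\varphi(-z)$, the theorem follows.
\end{proof}

Theorems \ref{B} and \ref{C} leave two kinds of Koenigs domain untreated: bounded ones whose Koenigs function is not smooth on $\overline D$, and unbounded ones that are not convex. We know of no complex symmetric example of either kind, but we have not been able to exclude them. A positive answer to the following question would complete the problem of Garcia and Hammond on $H^2(D)$.

\begin{open}
If $C_\varphi$ is complex symmetric on $H^2(D)$, must $\varphi$ be constant, linear fractional, or conjugate by a rotation to some $\phi_t$ or $\chi_t$?
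\end{open}

\end{document}
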